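\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}

\title{Arc-transitive graphs with infinite vertex-stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\'Arnad\'ottir, Lederle and M\"oller proved that a connected trivalent graph is a tree if it admits an arc-transitive group with infinite vertex stabilizers. We determine all the degrees $d\geq3$ for which this holds. They are the primes that are not of the form $(q^n-1)/(q-1)$ with $q$ a prime power and $n\geq 3$. For 2-arc-transitive groups we obtain the same conclusion in every degree, unless the local action has a normal subgroup $\PSL_n(q)$, $n\geq 3$, in its natural action.
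\end{abstract}

\section*{Introduction}

Tutte \cite{Tutte47,Tutte59} showed that a finite vertex stabilizer in an arc-transitive group of automorphisms of a connected trivalent graph has order at most 48. By work of Weiss and Trofimov there is such a bound in every prime degree, see \cite{Weiss,TW}. Infinite stabilizers are the subject of a paper of \'Arnad\'ottir, Lederle and M\"oller. They prove that a connected trivalent graph with a vertex- and edge-transitive group having infinite vertex stabilizers is a tree \cite[Theorem 3.2 and Corollary 3.4]{ALM}.

Our purpose is to find the exact range of this theorem. In degree at least 4 one has to assume arc-transitivity, because of the Diestel--Leader graphs. Call an integer \emph{projective} if it equals $(q^n-1)/(q-1)$ for a prime power $q$ and some $n\geq 3$. Our main result is:

\smallskip
{\bf Theorem \ref{thm:main}.} {\em For $d\geq 3$ the following are equivalent.
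\begin{enumerate}
\item Every connected graph of degree $d$ that has an arc-transitive group of automorphisms with infinite vertex stabilizers is a tree.
\item The number $d$ is a prime and is not projective.
\end{enumerate}}

So the trivalent theorem remains true in degrees $5,11,17,19,23,29,37,\ldots$, and the first prime degrees in which it fails are $7,13,31,73,127$.

Call a permutation group \emph{projective} if it has a normal subgroup $\PSL_n(q)$, $n\geq3$, acting on the points of projective space. In degree 3 an arc-transitive group with infinite stabilizers is 2-arc-transitive, so the next result also extends \cite[Theorem 3.2]{ALM}.

\smallskip
{\bf Corollary \ref{cor:2arc}.} {\em Let $\Gamma$ be a connected, locally finite graph of degree at least $3$. Suppose $G\leq\Aut(\Gamma)$ is 2-arc-transitive with infinite vertex stabilizers. Then $\Gamma$ is a tree or the local action is projective.}
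\smallskip

The exception occurs for every $n\geq3$ and every $q$.

Apart from \cite{ALM}, the closest earlier work is that of Burger and Mozes. They treat 2-transitive local actions with non-abelian simple point stabilizers \cite[Section 3.3]{BM}, and the example with local action $\PSL_3(p)$ appears in \cite[Section 1.2]{BM}. Tornier \cite{Tornier} relates the local action of a non-discrete group acting on a tree to its quasi-centre, which in our setting contains the fundamental group of $\Gamma$. Locally linear groups are studied by Trofimov and Weiss \cite{TW}, see also \cite{Trofimov}. We have not been able to consult the full texts of these last two papers. We claim no novelty for local actions that yield to Tutte's argument alone, namely those with socle $\PSL_2(q)$ or with an almost simple point stabilizer.

Tutte's argument needs all $s$-arcs to be alike, which already fails for a dihedral local action of degree 5. We replace it by a criterion on 2-arcs (Section~\ref{sec:good}). For a soluble local action of prime degree $p$ the criterion can only fail if $p$ is the order of a root of $X^\ell-X-1$ over a prime field $\FF_\ell$. This order is the period of the Bell numbers modulo $\ell$, conjectured to be $(\ell^\ell-1)/(\ell-1)$, see \cite{MNW}. Most of Section~\ref{sec:prime} deals with this case, and the conjecture is not used. The classification of finite simple groups enters only in Section~\ref{sec:2arc}.

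\section{Notation and preliminary remarks}

\subsection{Graphs and groups}

Graphs are simple and locally finite, and $N(\alpha)$ is the set of neighbours of $\alpha$. An \emph{$s$-arc} is a sequence $(\alpha_0,\ldots,\alpha_s)$ of consecutively adjacent vertices with $\alpha_{i-1}\neq\alpha_{i+1}$. Groups act on the right, and $G_{\alpha\beta}=G_\alpha\cap G_\beta$. The \emph{local action} $L$ of a vertex-transitive group $G$ is the permutation group that $G_\alpha$ induces on $N(\alpha)$. Automorphism groups carry the permutation topology. In a closed group the vertex stabilizers are profinite, and they are infinite exactly when the group is not discrete.

Let $T$ denote the regular tree of degree $d\geq3$.

\begin{definition}
A group $G\leq\Aut(T)$ is \emph{flexible} if for every ray $\alpha_0,\alpha_1,\ldots$ there are infinitely many $n$ such that some element of $G$ fixes $\alpha_0,\ldots,\alpha_n$ and moves $\alpha_{n+1}$.
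\end{definition}

Suppose $\Gamma$ is connected of degree $d$ and $G\leq \Aut(\Gamma)$ is arc-transitive with infinite vertex stabilizers. Let $\widetilde G$ consist of all lifts to the universal cover $T$ of elements of the closure of $G$. Then $\widetilde G$ is closed, non-discrete and arc-transitive, and it has the same local action as $G$.

\begin{lemma}\label{lem:lift}
If $\widetilde G$ is flexible then $\Gamma$ is a tree.
\end{lemma}

\begin{proof}
Suppose the ray $\alpha_0,\alpha_1,\ldots$ projects to a walk that goes repeatedly round a cycle of length $k$. An element of $\widetilde G$ fixing $\alpha_0,\ldots,\alpha_k$ induces an automorphism of $\Gamma$ that fixes the cycle pointwise. It therefore fixes the whole ray.
\end{proof}

\subsection{Profinite groups and characters}

Let $P$ be a profinite group. For a prime $\ell$, let $\Phi_\ell(P)$ be the closed subgroup generated by all commutators and $\ell$-th powers. Let $\Psi(P)$ be the intersection of the maximal open normal subgroups. Then $P/\Psi(P)$ is a Cartesian product of finite simple groups, and each of its closed normal subgroups is a direct factor \cite[Section 8.2]{RZ}. If $S$ is an open subnormal subgroup with $S\Psi(P)=P$, then $S=P$, because otherwise $S$ lies in a maximal open normal subgroup.

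A \emph{character} of $P$ is a continuous homomorphism to the discrete group $\mathbb Q/\ZZ$, whose subgroup of order $\ell$ we identify with $\FF_\ell$. The characters form an additive group $P^*$. An element $g$ normalizing $P$ acts on $P^*$, and we write $\partial_g\lambda=\lambda^g-\lambda$. We use two standard facts. First, if $N$ is open and normal in $P$ and the Sylow subgroups of $P/N$ are cyclic, then every $P$-invariant character of $N$ extends to $P$, since $P/N$ has trivial Schur multiplier. Second, if $g$ acts with $\ell$-power order on an abelian group of order dividing $\ell^k$, then $\partial_g^k=0$ on that group.

\section{Graphs with cycles}

\begin{example}\label{ex} $ $
\begin{enumerate}
\item Let $d=ab$ with $a,b\geq2$. Replace each vertex of the $a$-regular tree by $b$ vertices and each edge by a complete bipartite graph $K_{b,b}$. The result has degree $d$ and contains cycles. Its automorphism group is arc-transitive with infinite vertex stabilizers.

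\item (Cf.\ \cite[Section 1.2]{BM}.) Let $n\geq3$, $F=\FF_q((t))$ and $O=\FF_q[[t]]$. Give the $O$-lattice $O^ng\subset F^n$, where $g\in\mathrm{GL}_n(F)$, the volume $-\mathrm{val}(\det g)$. Join a lattice of volume 0 to each lattice of volume 1 that contains it. The group $\SL_n(F)$ is transitive on the edges. The map $\Lambda\mapsto \Lambda^\#\,\mathrm{diag}(t^{-1},1,\ldots,1)$, where $\Lambda^\#$ is the dual lattice, reverses an edge. So the component $\Gamma$ of $O^n$ is a 2-arc-transitive graph of degree $(q^n-1)/(q-1)$, with a group whose local action is $\PSL_n(q)$.

For $a\in\ZZ^n$ put $\Lambda_a=\bigoplus_i t^{-a_i}O$, and let $e_1,\ldots,e_n$ be the standard basis of $\ZZ^n$. The lattices $\Lambda_{ke_1-ke_2}$ lie in $\Gamma$ and their orbits under $\SL_n(O)$ have unbounded size, so the stabilizers are infinite. The vectors $0$, $e_1$, $e_1-e_3$, $e_1+e_2-e_3$, $e_2-e_3$, $e_2$ give a 6-cycle.

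\item For $d\geq4$ the Diestel--Leader graph $DL(2,d-2)$, see \cite{DL}, has degree $d$ and contains cycles. It is vertex- and edge-transitive with infinite vertex stabilizers.
\end{enumerate}
\end{example}

\section{Good and bad 2-arcs}\label{sec:good}

In Sections \ref{sec:good}--\ref{sec:prime}, except in statements about a graph $\Gamma$, we assume that \emph{$G\leq\Aut(T)$ is closed, non-discrete and arc-transitive, and its local action $L$ is 2-transitive or of prime degree.} By Burnside's theorem a transitive group of prime degree $p$ is 2-transitive or lies in $\mathrm{AGL}_1(p)$. Thus $L$ is primitive, and a non-trivial normal subgroup of a point stabilizer $L_\beta$ fixes no point other than $\beta$.

Fix a closed, non-discrete, normal subgroup $H$ of $G$. Let $K(\alpha)$ be the subgroup of $H_\alpha$ fixing $N(\alpha)$ pointwise, and put
$$K(\alpha_0,\ldots,\alpha_s)=\bigcap_i K(\alpha_i),\qquad Q(\alpha)=\langle K(\alpha,\beta)\mid \beta\in N(\alpha)\rangle .$$
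The group $Q(\alpha)$ is open in $H$ and normal in $G_\alpha$. For adjacent $\alpha$ and $\beta$,
$$[K(\alpha),K(\beta)]\leq K(\alpha,\beta)=Q(\alpha)\cap K(\beta)=Q(\alpha)\cap Q(\beta).$$
When $\alpha$ is understood, $M(\beta)$ denotes the group induced by $Q(\beta)$ on $N(\alpha)$. It is normal in $L_\beta$ and isomorphic to $M=Q(\beta)/K(\alpha,\beta)$. We have $M\neq1$, since otherwise the open subgroup $Q(\alpha)$ would be independent of $\alpha$ and would fix every vertex.

\begin{definition}
A 2-arc $(\beta,\alpha,\gamma)$ is \emph{good} if
$$Q(\alpha)=K(\beta,\alpha)\,\big(Q(\alpha)\cap\Psi(Q(\gamma))\big),$$
and \emph{bad} otherwise.
\end{definition}

\begin{lemma}\label{lem:good}
If all 2-arcs are good then $G$ is flexible.
\end{lemma}

\begin{proof}
For a ray $\alpha_0,\alpha_1,\ldots$ put $S_i=Q(\alpha_0)\cap\dots\cap Q(\alpha_i)$ and $N_i=Q(\alpha_i)\cap\Psi(Q(\alpha_{i+1}))$. Then $N_i$ is normal in $Q(\alpha_i)$. Also $S_i$ is open and subnormal in $Q(\alpha_i)$, because $Q(\alpha_{j+1})$ normalizes $Q(\alpha_j)$ for each $j$.

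We claim that $Q(\alpha_i)=S_iN_i$. This is clear for $i=0$. Intersecting the equation for $i-1$ with $Q(\alpha_i)$ gives
$$K(\alpha_{i-1},\alpha_i)=S_iN_{i-1}\leq S_i\Psi(Q(\alpha_i)).$$
As $(\alpha_{i-1},\alpha_i,\alpha_{i+1})$ is good, we get $Q(\alpha_i)=S_iN_i\Psi(Q(\alpha_i))$, and the claim follows by subnormality.

Since $N_i$ acts trivially on $N(\alpha_{i+1})$, the group $S_i$ induces all of $M(\alpha_i)$ there. So it fixes $\alpha_0,\ldots,\alpha_{i+1}$ and moves $\alpha_{i+2}$.
\end{proof}

Given a vertex $\alpha$ and a prime $\ell$, let $A_\beta$ be the group of $\FF_\ell$-valued characters of $Q(\alpha)$ that vanish on $K(\alpha,\beta)$. It is fixed pointwise by $Q(\beta)$. By the definition of $Q(\alpha)$, no non-zero character lies in every $A_\beta$.

\begin{lemma}\label{lem:bad}
If $(\beta,\alpha,\gamma)$ is bad, then there is a prime $\ell$ with the following properties.
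\begin{enumerate}
\item The group $\langle M(\beta),\Phi_\ell(M(\gamma))\rangle$ is intransitive on $N(\alpha)$.
\item If $M$ is abelian, there is a non-zero $\theta\in A_\beta$ such that $g\mapsto\partial_g\theta$ is a homomorphism $Q(\gamma)\to A_\gamma$.
\item If $M$ is cyclic, then $|M|=\ell$ and the groups $A_\delta$, $\delta\in N(\alpha)$, are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a maximal open normal subgroup $R$ of $Q(\alpha)$ containing $K(\beta,\alpha)$ and $Q(\alpha)\cap\Psi(Q(\gamma))$. The normalizer of $R$ in $G_\alpha$ contains $Q(\beta)$. It is intransitive on $N(\alpha)$, since the groups $K(\alpha,\delta)$ generate $Q(\alpha)$. The image of $K(\alpha,\gamma)$ in $Q(\gamma)/\Psi(Q(\gamma))$ is a direct factor. Hence $Q(\gamma)$ normalizes $R\cap K(\alpha,\gamma)$ and induces inner automorphisms on $J=K(\alpha,\gamma)/(R\cap K(\alpha,\gamma))$.

Suppose $Q(\alpha)/R$ is non-abelian. If $J=1$ then $[Q(\alpha),Q(\gamma)]\leq R$. If $J\neq1$ then $R$ is the centralizer of $J$ in $Q(\alpha)$. Either way $Q(\gamma)$ normalizes $R$, and any prime $\ell$ will do.

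Otherwise $R=\ker\theta$, with $\theta\in A_\beta$ for some prime $\ell$. Now $Q(\gamma)$ centralizes $J$, so $\partial_g\theta\in A_\gamma$ for $g\in Q(\gamma)$. The map $g\mapsto\partial_g\theta$ is a homomorphism because $Q(\gamma)$ fixes $A_\gamma$ pointwise. Thus $\Phi_\ell(Q(\gamma))$ fixes $\theta$, and we have Parts 1 and 2. If $M$ is cyclic, the groups $A_\delta$ have order $\ell$ and are not all equal, so they are distinct by primitivity. Then $\Phi_\ell(M(\gamma))$ fixes $\beta$ and is therefore trivial.
\end{proof}

\section{The 2-arc-transitive case}\label{sec:2arc}

In this section $L$ is 2-transitive and $H=G$. If one 2-arc is bad then all are. The last paragraph of the next proof is Tutte's argument \cite{Tutte59}.

\begin{lemma}\label{lem:tutte}
Suppose the 2-arcs are bad and $M(\beta)$ is elementary abelian and semi-regular on $N(\alpha)\setminus\{\beta\}$. Suppose also that every subgroup of $L_\beta$ whose index divides a power of $d-1$ acts irreducibly on $M(\beta)$. Then $G$ is $s$-arc-transitive for all $s$, and in particular flexible.
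\end{lemma}

\begin{proof}
Put $m=|M|=|A_\beta|$. The stabilizer of a 2-arc $(\beta,\alpha,\gamma)$ has index $d-1$ in $G_{\alpha\beta}$, so it acts irreducibly on $A_\beta$. It follows that $A_\beta\cap A_\gamma=0$, as otherwise all the $A_\delta$ would coincide. By Lemma~\ref{lem:bad}(2) it also follows that $\partial_gA_\beta\leq A_\gamma$ for all $g\in Q(\gamma)$.

The $m$ images of $A_\beta$ under $Q(\gamma)$, together with $A_\gamma$, therefore cover $A_\beta+A_\gamma$. So $V=\bigcup_\delta A_\delta$ is a group. For $g\in Q(\gamma)\setminus K(\alpha)$ the map $\partial_g\colon V\to A_\gamma$ has kernel $A_\gamma$, because $g$ fixes only one point of $N(\alpha)$. Hence $1+d(m-1)=|V|\leq m^2$. Thus $d=m+1$ and $M(\beta)$ is transitive on $N(\alpha)\setminus\{\beta\}$.

We show by induction that, for every $s$-arc, $S=Q(\alpha_0)\cap\dots\cap Q(\alpha_{s-1})$ induces $M(\alpha_{s-1})$ on $N(\alpha_s)$. This is clear for $s=1$. If it holds below $s$, then $G$ is $s$-arc-transitive. The stabilizer of the $s$-arc normalizes $S$ and has index $(d-1)^{s-1}$ in $G_{\alpha_{s-1}\alpha_s}$. So if the assertion fails, then $S\leq Q(\alpha_s)$, and this holds for every $s$-arc. Reversing the arc, we see that $(\alpha_0,\ldots,\alpha_{s-1})$ and $(\alpha_1,\ldots,\alpha_s)$ give the same group $S$. Every vertex can be reached by a sequence of such shifts, forwards and backwards. Hence the open subgroup $S$ is trivial, a contradiction.
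\end{proof}

By the classification of finite 2-transitive groups \cite[Section 7.7]{DM}, if $L$ is not projective then one of four cases holds.

\medskip
Case {\bf A}: $L$ is affine.

\smallskip
Case {\bf B}: $L$ has socle $\PSL_2(q)$, $\mathrm{PSU}_3(q)$ or $\mathrm{Sz}(q)$, and degree $q+1$, $q^3+1$ or $q^2+1$ respectively.

\smallskip
Case {\bf C}: $L$ has a normal Ree subgroup ${}^2G_2(q)$, $q\geq3$, and degree $q^3+1$.

\smallskip
Case {\bf D}: $L_\beta$ is almost simple and its socle is transitive on the other points. This covers $A_d$ and $S_d$ for $d\geq 6$, the groups $\mathrm{Sp}_{2m}(2)$ for $m\geq3$, and all the sporadic actions.

\medskip
For the standard facts about the groups in Cases {\bf B} and {\bf C} see \cite{DM,GLS,Ward}.

\begin{theorem}\label{thm:2arc}
If $L$ is 2-transitive and not projective, then $G$ is flexible.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:good} we may assume that the 2-arcs are bad. Fix a 2-arc $(\beta,\alpha,\gamma)$ and take $\ell$ from Lemma~\ref{lem:bad}. If $M(\beta)$ is transitive on $N(\alpha)\setminus\{\beta\}$, then Part 1 of that lemma forces $\Phi_\ell(M)=1$. This rules out Case {\bf D}.

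\smallskip
In Case {\bf A} write $L=W\rtimes L_\beta$, where $W$ is a vector space over a prime field $\FF_r$. As $L_\beta$ normalizes $M=M(\beta)$ and is transitive on non-zero vectors, each of these generates an irreducible $M$-submodule. Suppose $W$ is reducible under $M$. If $v,w$ generate different irreducible submodules, the submodule generated by $v+w$ projects isomorphically onto both, so $v$ and $w$ have the same annihilator in $\FF_rM$. Hence all non-zero vectors have the same annihilator. The image of $\FF_rM$ in $\mathrm{End}(W)$ is then a field, and $M$ is cyclic.

So if $M$ is not cyclic, it is irreducible and hence non-abelian. Then $M(\beta)$ is maximal in $WM(\beta)$, while the subgroup $\Phi_\ell(M(\gamma))$ of $WM(\beta)$ moves $\beta$. This contradicts Lemma~\ref{lem:bad}(1). Thus $M$ is cyclic, $|M|=\ell$, and Lemma~\ref{lem:tutte} applies.

\smallskip
In Cases {\bf B} and {\bf C} the group $L_\beta$ has a normal subgroup $P=P_\beta$ of prime power order that is regular on the other points. It is the Fitting subgroup of $L_\beta$ and contains its own centralizer. Let $D$ be the stabilizer of $\beta$ and $\gamma$ in the named group of Lie type. Its order is prime to $|P|$, and $PD$ is normal in $L_\beta$.

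In Case {\bf B} the Frattini subgroup $\Phi(P)$ is $1$ or $Z(P)$. The group $D$ is irreducible on $P/\Phi(P)$ and on $Z(P)$, and $L_\beta/P$ is faithful on $P/\Phi(P)$. If $M(\beta)\geq P$, then $M$ is abelian by the first paragraph, so $M(\beta)=P=Z(P)$. Otherwise $[M(\beta),P]\leq M(\beta)\cap P\leq\Phi(P)$, and again $M(\beta)=Z(P)$. A subgroup $R\leq L_\beta$ whose index divides a power of $|P|=d-1$ satisfies $RP\geq D$, so it is irreducible on $Z(P)$. Lemma~\ref{lem:tutte} applies.

\smallskip
It remains to rule out Case {\bf C}. Here $|Z(P)|=q$ and $D$ is regular on $Z(P)\setminus\{1\}$, so every non-trivial normal subgroup of $L_\beta$ contains $Z(P)$. The group $Y=\langle Z(P_\beta),Z(P_\gamma)\rangle$ is the socle of $L$. For $q=3$ this holds because $\PSL_2(8)$ is generated by any two subgroups of order 3. For $q>3$, the maximal subgroups of ${}^2G_2(q)$ of order divisible by $q(q-1)$ are the point stabilizers and the centralizers of involutions \cite{Kleidman}. Now $Y$ fixes no point, and no involution centralizes $Z(P)$. So $YD={}^2G_2(q)$, and its normal subgroup $Y$ is the whole group.

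Lemma~\ref{lem:bad}(1) now gives $\Phi_\ell(M)=1$. Thus $\ell=3$ and $M(\beta)\leq P$ is semi-regular on the other points. Also $A_\beta\cap A_\gamma=0$, since a common element is fixed by a group transitive on $N(\alpha)$. So an element fixing the character $\theta$ of Lemma~\ref{lem:bad}(2) fixes $\beta$. The homomorphism $g\mapsto\partial_g\theta$ therefore has kernel $K(\alpha,\gamma)$ and maps onto $A_\gamma$. The reverse 2-arc gives $\eta\in A_\gamma$ with the corresponding property. Choose $g\in Q(\gamma)$ and $h\in Q(\beta)$ with $\partial_g\theta=\eta$ and $\partial_h\eta=\theta$. Then $\langle g,h\rangle$ induces $\SL_2(3)$ on $\langle\theta,\eta\rangle$.

Let $X=\langle Q(\delta)\mid\delta\in N(\alpha)\rangle$. We have shown that $X/Q(\alpha)$ has a quaternion section. But $[K(\alpha),X]\leq Q(\alpha)$, so $X/Q(\alpha)$ is a central extension of a group containing $Y$ with odd index. As $Y$ has trivial Schur multiplier and abelian Sylow 2-subgroups, the Sylow 2-subgroups of $X/Q(\alpha)$ are abelian. This is a contradiction.
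\end{proof}

With Lemma~\ref{lem:lift} we obtain:

\begin{corollary}\label{cor:2arc}
Let $\Gamma$ be a connected, locally finite graph of degree at least $3$. Suppose $G\leq\Aut(\Gamma)$ is 2-arc-transitive with infinite vertex stabilizers. Then $\Gamma$ is a tree or the local action is projective.
\end{corollary}

\section{Graphs of prime degree}\label{sec:prime}

Until Theorem~\ref{thm:prime} we assume that $d=p$ is prime and that $L$ is not 2-transitive, so $L<\mathrm{AGL}_1(p)$.

\subsection{The structure forced by a bad 2-arc}

Let $H$ be minimal among the closed normal subgroups of $G$ for which $H_\alpha$ is transitive on $N(\alpha)$. It exists by Zorn's lemma and compactness, and it plays the role of the group $G^{(\infty)}$ in \cite{BM}.

\begin{lemma}\label{lem:H}
For adjacent $\alpha,\beta$ we have $H=H_\alpha*_{H_{\alpha\beta}}H_\beta$. The group $H$ is non-discrete and $[H,H]$ is dense in $H$.
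\end{lemma}

\begin{proof}
By minimality $H$ is generated by its vertex stabilizers. So it acts edge-transitively with two orbits on vertices, and it is the stated amalgam \cite{Serre}. If $H_\alpha$ were finite, an open subgroup of $G_{\alpha\beta}$ would centralize $H_\alpha$ and $H_\beta$, hence $H$, and would fix every edge. So $H$ is non-discrete. In particular $H_\alpha$ does not act regularly on $N(\alpha)$, so $[H_\alpha,H_\alpha]$ is transitive there. The last assertion follows by minimality.
\end{proof}

\emph{For the rest of this subsection and the next two, assume that some 2-arc is bad with respect to $H$.} Since $M$ is cyclic, it has prime order $\ell$.

\begin{proposition}\label{prop:bell} $ $
\begin{enumerate}
\item The group $H_\alpha$ induces $C_p\rtimes C_\ell$ on $N(\alpha)$, and $K(\alpha)=Q(\alpha)$. For adjacent $\alpha,\beta$ the group $H_{\alpha\beta}=K(\alpha)K(\beta)$ is pro-$\ell$.
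\item Choose non-zero characters $\ep_\delta\colon H_\delta\to\FF_\ell$, equivariantly under $H$. Let $V_\alpha\leq K(\alpha)^*$ be spanned by the restrictions of the $\ep_\delta$ with $\delta\in N(\alpha)$. Given $\beta\in N(\alpha)$, we can label $N(\alpha)$ by $\ZZ/p\ZZ$ with $\beta=0$, and identify $V_\alpha$ with a field $\FF_\ell(\zeta)$ of order $\ell^\ell$, so that
$$\ep_i=\zeta^i,\qquad \zeta^\ell=\zeta+1,\qquad \zeta \text{ has order } p,$$
and $H_{\alpha\beta}$ acts as the Galois group.
\item Either $\ell\geq17$, or $p=13$ and $L=C_{13}\rtimes C_3$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $X_\alpha=\langle Q(\delta)\mid \delta\in N(\alpha)\rangle$. Since $[K(\alpha),X_\alpha]\leq Q(\alpha)$, the group $X_\alpha/Q(\alpha)$ is a central extension of $C_p\rtimes C_\ell$. Write it as $Y\rtimes\langle g\rangle$, where $Y$ is the abelian preimage of $C_p$ and $\langle g\rangle$ is the image of $Q(\beta)$. It is generated by conjugates of $g$, so $Y=[Y,g]\cong Y/C_Y(g)$ has order $p$. Hence $X_\alpha\cap H_\beta=Q(\alpha)Q(\beta)=X_\beta\cap H_\alpha$.

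By Lemma~\ref{lem:H}, the quotient map $H_{\alpha\beta}\to H_{\alpha\beta}/Q(\alpha)Q(\beta)$ therefore extends to a homomorphism on $H$ that kills $X_\alpha$ and $X_\beta$. It kills every $Q(\delta)$, and these groups generate $H$ by minimality. So $H_{\alpha\beta}=Q(\alpha)Q(\beta)$, $H_\alpha=X_\alpha$ and $K(\alpha)=Q(\alpha)$. Arc stabilizers act locally as $\ell$-groups, so they are pro-$\ell$.

2. Choose the labels so that $H_\alpha$ acts by affine maps and $(1,\alpha,0)$ is bad. Here $A_i=\langle\ep_i\rangle$. By Lemma~\ref{lem:bad}(2,3) there is $h\in(\ZZ/p\ZZ)^\times$ of order $\ell$ with $\ep_h=\ep_1+\ep_0$. As a cyclic module for the translations, $V_\alpha$ is a quotient ring of $\FF_\ell[X]/(X^p-1)$ in which $\ep_i=\zeta^i$. The map $i\mapsto hi$ acts as the ring automorphism $\zeta\mapsto\zeta^h=\zeta+1$. Thus
$$\zeta^\ell-\zeta=\prod_{k\in\FF_\ell}(\zeta+k)=\zeta^{1+h+\dots+h^{\ell-1}}=1 .$$
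Since $X^\ell-X-1$ is irreducible over $\FF_\ell$, Part 2 follows.

3. The norm of $\zeta$ is 1, so $p$ divides $N_\ell=(\ell^\ell-1)/(\ell-1)$. If $\ell=2$ then $L=S_3$, which is excluded. If $\ell=3$ then $p=13$. In that case, whenever $(i,\alpha,0)$ is bad we have $\zeta^i=a\zeta+b$ with $a,b\in\FF_3$ and $a\neq 0$, and $a=1$ by taking norms. So there are three such $i$, and $|L_\beta|=3$ because $L_\beta$ permutes them semi-regularly.

For $\ell=5,7,11,13$ we use a standard count, cf.\ \cite{LPS}. Let $m=(\ell-1)/2$. Consider the elements $u(\zeta)/v(\zeta)$, where $u,v$ are coprime monic polynomials of degree at most $m$ that split over $\FF_\ell$. They are distinct powers of $\zeta$. Sorting them by the number $i$ of distinct roots of $u$ gives
$$p\geq\sum_i\binom{\ell}{i}\binom{m}{i}\binom{\ell-i+m}{m}.$$
The sum is $271$ for $\ell=5$ and $6637$ for $\ell=7$. For $\ell=11$ and $13$ the term $i=3$ already exceeds $2\cdot10^6$. This is impossible, because
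\begin{align*}
N_5&=11\cdot71, & N_{11}&=15797\cdot1806113,\\
N_7&=29\cdot4733, & N_{13}&=53\cdot264031\cdot1803647. \qedhere
\end{align*}
\end{proof}

\subsection{Sharp and wide 2-arcs}

In this subsection and the next we assume $\ell\geq17$. For $\lambda\in V_\alpha$, let $\deg_\beta\lambda<\ell$ be its degree as a polynomial in $\zeta$, in the identification with $\beta=0$. If $g\in H_{\alpha\beta}\setminus K(\alpha)$, then $\partial_g$ lowers each positive degree by exactly one, and it kills the constants $\langle\ep_\beta\rangle$.

\begin{definition}
A 2-arc $(\beta,\alpha,\gamma)$ is \emph{sharp} if $\deg_\beta\ep_\gamma=1$, and \emph{wide} if $\deg_\beta\ep_\gamma=\ell-1$. A character $\lambda$ of $K(\alpha)$ is \emph{$\beta$-linear} if its restriction to $K(\alpha,\beta)$ is $H_{\alpha\beta}$-invariant.
\end{definition}

Equivalently, $\lambda$ is $\beta$-linear if $\partial_g\lambda\in\langle\ep_\beta\rangle$ for some $g\in H_{\alpha\beta}\setminus K(\alpha)$. For $\lambda\in V_\alpha$ this says that $\deg_\beta\lambda\leq1$.

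\begin{lemma}\label{lem:wide}
Let $(\beta,\alpha,\gamma)$ be a 2-arc.
\begin{enumerate}
\item If some $\beta$-linear $\nu\in V_\alpha$ has $\deg_\gamma\nu=1$, then the 2-arc is wide.
\item Let $\lambda\in V_\gamma$ with $\deg_\alpha\lambda=1$. If $\lambda'\in K(\alpha)^*$ is $\beta$-linear and agrees with $\lambda$ on $K(\alpha,\gamma)$, then $\lambda'\in V_\alpha$ and the 2-arc is wide.
\end{enumerate}
\end{lemma}

\begin{proof}
1. With $\beta=0$ and $\gamma=i$ we have $\nu=\zeta^i(a\zeta+b)$, where $a\neq0$. The element $\zeta^i$ is not constant. If its degree were less than $\ell-1$, then $\deg_\beta\nu$ would be at least 2.

2. Put $U=H_{\alpha\gamma}$. The character $\lambda'$ is both $\beta$-linear and $\gamma$-linear, so the coset $\lambda'+V_\alpha$ is fixed by $\langle H_{\alpha\beta},U\rangle=H_\alpha$. Averaging shows that this coset contains a $C_p$-invariant element $\psi$. It is unique, since $C_p$ fixes no non-zero element of $V_\alpha$. Hence $\psi$ is $H_\alpha$-invariant, and we extend it to $H_\alpha$. Write $\lambda'=\psi+\nu$, where $\nu\in V_\alpha$ is $\gamma$-linear.

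Let $Y\leq K(\alpha,\gamma)^*$ be generated by the restrictions of the $\gamma$-linear elements of $V_\alpha$ and the $\alpha$-linear elements of $V_\gamma$. Then $|Y|\leq\ell^2$. Since $\lambda$ is not $U$-invariant, it does not vanish on $[U,U]\leq K(\alpha,\gamma)$. So the elements of $Y$ that vanish on $[U,U]$ form a group $Y_0$ of order at most $\ell$. This group contains the restriction of $\psi$.

An element $g\in G$ interchanging $\alpha$ and $\gamma$ preserves $Y_0$. Therefore some multiple $\psi'$ of $\psi^g\in H_\gamma^*$ agrees with $\psi$ on $K(\alpha,\gamma)$. After adding a multiple of $\ep_\alpha$ to $\psi$ and a multiple of $\ep_\gamma$ to $\psi'$, the two agree on $U$. By Lemma~\ref{lem:H} they define a character of $H$, which must be zero. Thus $\lambda'=\nu$. As $\nu$ does not vanish on $[U,U]$, we have $\deg_\gamma\nu=1$, and Part 1 applies.
\end{proof}

\begin{lemma}\label{lem:heis}
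Let $(\beta,\alpha,\gamma)$ be sharp. Then $N=K(\beta,\alpha,\gamma)$ is normal in $H_{\beta\alpha}$. Choose $e\in K(\alpha,\gamma)\setminus K(\beta)$ and $f\in K(\beta)\setminus K(\alpha)$. Then $z=[f,e]$ lies in $K(\beta,\alpha)\setminus K(\gamma)$ and is central in $H_{\beta\alpha}/N$. If $\mu\in N^*$ and $\partial_f^m\mu=0$, then:
\begin{enumerate}
\item $\partial_e\mu=0$ implies $\partial_z^{2m-1}\mu=0$;
\item $\partial_e^2\mu=0$ implies $\partial_z^{4m-2}\mu=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The characters $\ep_\beta,\ep_\gamma$ form a basis of the $\beta$-linear part of $V_\alpha$. So $e$ exists, and their common kernel $N$ is normal. As $\partial_f\ep_\gamma$ is a non-zero multiple of $\ep_\beta$, we have $\ep_\gamma(z)\neq0$. The group $K(\beta,\alpha)/N$ has order $\ell$ and is normal in the $\ell$-group $H_{\beta\alpha}/N$, so it is central.

Modulo $N$, the elements $f$ and $z$ commute and $f^e=fz$. Hence $\mu^{e^i}$ is annihilated by $(fz^i-1)^m$. In Part 1, $\mu$ is annihilated by $(f-1)^m$ and $(fz-1)^m$, and so by $(fz-f)^{2m-1}$. In Part 2, $\mu=2\mu^e-\mu^{e^2}$ is annihilated by $(f-1)^m$ and $((fz-1)(fz^2-1))^m$, and so by $((z-1)(z^2-1))^{2m-1}$. Finally, $z+1$ is injective on $N^*$ because $\ell$ is odd.
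\end{proof}

\subsection{Characters along an arc}

For an $n$-arc $(\alpha_0,\ldots,\alpha_n)$ write $K[a,b]=K(\alpha_a,\ldots,\alpha_b)$, $S_b=K[0,b]$ and, from now on, $\ep_i=\ep_{\alpha_i}$. Thus $S_{b+1}$ is the kernel of $\ep_{b+1}$ on $S_b$. An index $i$ is \emph{sharp} or \emph{wide} if $(\alpha_{i-1},\alpha_i,\alpha_{i+1})$ is. Since point stabilizers in $L$ are abelian,
\begin{equation}\label{eq:comm}
\text{if $a<b$ and $g,h\in H$ fix $\alpha_a,\ldots,\alpha_b$, then $[g,h]\in K[a,b]$.}
\end{equation}
We need the third part of the next proposition. The other two carry the induction.

\begin{proposition}\label{prop:arc}
The following hold for every $n$-arc with $n\geq1$.
\begin{enumerate}
\item For $0\leq c\leq n$, at most $\ell^3$ characters of $S_c$ vanish on $S_n$.
\item A character of $S_0$ that vanishes on $S_n$ is $\alpha_1$-linear. It lies in $\langle\ep_1\rangle$ unless $n\geq2$ and $(\alpha_2,\alpha_1,\alpha_0)$ is wide.
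\item If $1\leq j\leq n$ and $S_j=S_{j-1}$, then $j\geq3$, the index $j-1$ is sharp and the index $j-2$ is wide. In particular $S_{j-1}\neq S_{j-2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Call a character of $K(\alpha_j)$ \emph{linear} if it is $\alpha_{j-1}$-linear. For $1\leq j<n$, the induction hypothesis for the reversed arc $(\alpha_j,\ldots,\alpha_0)$ says:
\begin{itemize}
\item[(A)] For $0\leq a\leq j$, at most $\ell^3$ characters of $K[a,j]$ vanish on $S_j$.
\item[(B)] A character of $K(\alpha_j)$ that vanishes on $S_j$ is linear. It lies in $\langle\ep_{j-1}\rangle$ unless $j\geq2$ and $j-1$ is wide.
\end{itemize}
Since $S_1\neq S_0$, Part 3 follows by applying (B) to the character $\ep_j$ of $K(\alpha_{j-1})$.

\medskip\noindent
{\bf Claim.} \emph{Let $c<j<n$ and $|S_c:S_j|\geq\ell^2$. If $\lambda_j\in K(\alpha_j)^*$ agrees on $S_j$ with a character $\lambda$ of $S_c$, then $\lambda_j$ is linear.}

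\medskip
Suppose not. Let $k<j$ be maximal with $S_k\neq S_j$, and let $k'<k$ be maximal with $S_{k'}\neq S_k$. Then $c\leq k'$, and $j-k,\,k-k'\in\{1,2\}$ by Part 3. Choose $x\in S_k\setminus S_j$ and $y\in S_{k'}\setminus S_k$. Both fix $\lambda$. Also $x$ normalizes $S_j$ and $y$ normalizes $S_k$.

\smallskip
\emph{Step 1: $k$ is wide, and $x$ normalizes $K[k,j]$ but does not fix the restriction of $\lambda_j$ to it.}

If $k=j-1$, the assertion about $x$ just says that $\lambda_j$ is not linear. Then $\partial_x\lambda_j\notin\langle\ep_{j-1}\rangle$ vanishes on $S_j$, so $k$ is wide by (B).

If $k=j-2$, then $k$ is wide and $j-1$ is sharp by Part 3. Apply Lemma~\ref{lem:heis} with $N=K[k,j]$ and $f=x$. The element $e\in K(\alpha_j)$ fixes $\lambda_j$. If $x$ fixed $\lambda_j|_N$, then $\partial_z\lambda_j$ would vanish on $N\geq S_j$. By (B) it would lie in $\langle\ep_{j-1}\rangle$, making $\lambda_j$ linear.

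\smallskip
\emph{Step 2: construction of a character $\mu$.}

The element $x$ normalizes $K[a,j]$ for all $a\leq k$, and it fixes the restriction of $\lambda_j$ to $K[0,j]$. Take $a\leq k$ maximal such that $x$ fixes the restriction to $K[a,j]$. By Step 1, $a<k$. Put
$$B=K[a,j]S_k=K[a,j]\langle x\rangle .$$
Then $K[a,j]$ is the kernel of $\ep_{k+1}$ on $B$. As $x^\ell\in S_j$, there is a character $\mu$ of $B$ that agrees with $\lambda_j$ on $K[a,j]$ and with $\lambda$ on $S_k$.

By maximality there is $t\in K[a+1,j]\setminus K(\alpha_a)$ with $\lambda_j([x,t])\neq0$. By \eqref{eq:comm}, $[x,t]\in K[a,j]$. So $t$ normalizes $B$, and since $t$ fixes $\lambda_j$,
\begin{equation}\label{eq:dt}
\text{$\partial_t\mu$ is a non-zero multiple of $\ep_{k+1}|_B$.}
\end{equation}
A character of $B$ that vanishes on $S_k$ is determined by its restriction to $K[a,j]$. By (A) there are at most $\ell^3$ such characters. If $y$ normalizes $B$, then $\partial_y\mu$ is one of them, and so
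\begin{equation}\label{eq:dy}
\partial_y^4\mu=0 .
\end{equation}
Finally, $K[k,j]S_k$ has index at most $\ell$ in $K(\alpha_k)$, so it is the kernel of a character $\chi$. We have $B=K[a,k]\cap\ker\chi$, and (B) applies to $\chi$.

\smallskip
\emph{Step 3: the case $k'=k-1$.}

As $\chi$ is linear, $y$ normalizes $B$. By \eqref{eq:comm}, $[y,t]\in K[a,k]$. Since $|K[a,k]:B|\leq\ell$, the elements $y$ and $y^t$ commute modulo $B$. By \eqref{eq:dy}, $\partial_y^4\partial_{y^t}^4$ annihilates both $\mu$ and $\mu^t$, and hence $\ep_{k+1}|_B$. Now $y$ and $y^t$ act in the same way on $V_{\alpha_k}$, because $t\in K(\alpha_k)$. So $\partial_y^8\ep_{k+1}$ vanishes on $S_k$. But $k$ is wide, so this element of $V_{\alpha_k}$ has degree $\ell-9>1$, contrary to (B).

\smallskip
\emph{Step 4: the case $k'=k-2$.}

Now $k-1$ is sharp, so $\chi\in\langle\ep_{k-1}\rangle$ and $B=K[a,k]$. Apply Lemma~\ref{lem:heis} with $N=K[k-2,k]$ and $f=y$, taking $e=t$ if $a=k-2$. We show that $\partial_z^{14}\ep_{k+1}$ vanishes on $N$. This contradicts (B), since that element of $V_{\alpha_k}$ has degree $\ell-15>1$.

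Suppose $a\leq k-3$. Then $y$ normalizes $B=K[a,k-2]\cap N$. Since $t\in N$, we get $[y,t]\in B$ from \eqref{eq:comm}. By \eqref{eq:dt} and \eqref{eq:dy}, the character $\partial_y^4(\ep_{k+1}|_N)$ vanishes on $B\geq S_k$. So (A) gives $\partial_y^7(\ep_{k+1}|_N)=0$. As $e\in K(\alpha_k)$ fixes $\ep_{k+1}$, Lemma~\ref{lem:heis}(1) shows that $\partial_z^{13}\ep_{k+1}$ vanishes on $N$.

Suppose $a=k-2$. Then $B=N$, and $\partial_e^2\mu=0$ by \eqref{eq:dt}. By \eqref{eq:dy} and Lemma~\ref{lem:heis}(2), $\partial_z^{14}\mu=0$. Now apply $\partial_e$, which commutes with $\partial_z$.

Suppose $a=k-1$. Then $N<B$, and $e\in B$ fixes $\mu$. The argument for \eqref{eq:dy} gives $\partial_y^4(\mu|_N)=0$. By Lemma~\ref{lem:heis}(1), the character $\partial_z^7\mu$ of $B$ vanishes on $N$. So it is a multiple of $\ep_{k-2}$, and $\partial_z^8\mu=0$. By \eqref{eq:comm}, $z$ and $t$ commute modulo $B$. Applying $\partial_t$ shows that $\partial_z^8\ep_{k+1}$ vanishes on $B$. The Claim is proved.

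\medskip
We turn to Parts 1 and 2. Suppose $\lambda\in S_c^*$ vanishes on $S_{b+1}$ but not on $S_b$, where $c\leq b<n$. Let $\lambda_b\in V_{\alpha_b}$ be the multiple of $\ep_{b+1}$ that agrees with $\lambda$ on $S_b$. Work backwards. Whenever $j>c$ and $\lambda_j$ is linear, its restriction to $K[j-1,j]$ extends to a character $\lambda_{j-1}$ of $K(\alpha_{j-1})$. By adding a multiple of $\ep_j$ we make $\lambda_{j-1}$ agree with $\lambda$ on $S_{j-1}$.

Assume that $c\leq j_0<b$ and that $\lambda_j$ is linear for $j_0<j\leq b$. Then $b$ is sharp. None of these $\lambda_j$ lies in $\langle\ep_{j-1}\rangle$, because $\lambda$ does not vanish on $S_j$. Downward induction with Lemma~\ref{lem:wide}(2) shows that each lies in $V_{\alpha_j}$ and has $\deg_{\alpha_{j-1}}\lambda_j=1$, and that $j$ is wide for $j_0<j<b$. Thus \emph{$b$ is the first sharp index after $j_0$.}

For Part 1, let $j_0\leq n$ be maximal with $|S_c:S_{j_0}|\leq\ell$. By the Claim and the last paragraph, at most one value $b>j_0$ can occur. At most two values $b$ with $c\leq b\leq j_0$ satisfy $S_b\neq S_{b+1}$. So, as $b$ increases, the group of characters of $S_c$ vanishing on $S_b$ grows at most three times, each time by a factor $\ell$.

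For Part 2, take $c=0$. If $b=0$ then $\lambda\in\langle\ep_1\rangle$, so let $b\geq1$. By Part 3, $|S_0:S_2|=\ell^2$, and the Claim shows that $\lambda_j$ is linear for $j\geq2$. The characters $\lambda_1$ of $K(\alpha_1)$ and $\lambda$ of $K(\alpha_0)$ agree on $K[0,1]$. Their common restriction is invariant under $K(\alpha_0)K(\alpha_1)$, so $\lambda_1$ is linear and $\lambda$ is $\alpha_1$-linear. We may thus take $j_0=0$. Then $\lambda_1\in V_{\alpha_1}$ has $\deg_{\alpha_0}\lambda_1=1$, and it is $\alpha_2$-linear by construction. By Lemma~\ref{lem:wide}(1), $(\alpha_2,\alpha_1,\alpha_0)$ is wide.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:prime}
Suppose $L$ has prime degree, is not projective, and is not the group $C_{13}\rtimes C_3$. Then $G$ is flexible.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:2arc} and Lemma~\ref{lem:good} we may assume that $L$ is not 2-transitive and that some 2-arc is bad with respect to the minimal group $H$. Then $\ell\geq17$ by Proposition~\ref{prop:bell}. Along any ray, Proposition~\ref{prop:arc}(3) gives infinitely many $n$ with $S_{n-1}\neq S_n$. An element of $S_{n-1}\setminus S_n$ fixes $\alpha_0,\ldots,\alpha_n$. It moves $\alpha_{n+1}$ because $L$ is a Frobenius group.
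\end{proof}

\begin{theorem}\label{thm:main}
For $d\geq 3$ the following are equivalent.
\begin{enumerate}
\item Every connected graph of degree $d$ that has an arc-transitive group of automorphisms with infinite vertex stabilizers is a tree.
\item The number $d$ is a prime and is not projective.
\end{enumerate}
\end{theorem}

\begin{proof}
If $d$ is composite or projective, Example~\ref{ex} gives a graph that is not a tree. If $d$ is a non-projective prime, then the local action is not projective and $d\neq13=(3^3-1)/(3-1)$. Apply Theorem~\ref{thm:prime} and Lemma~\ref{lem:lift}.
\end{proof}

\begin{remark}
We do not know whether the local action $C_{13}\rtimes C_3$, a subgroup of $\PSL_3(3)$, is a true exception in Theorem~\ref{thm:prime}. Theorem~\ref{thm:main} does not depend on the answer.
\end{remark}

\section{Connection with totally disconnected,\\ locally compact groups}

A \emph{Cayley--Abels graph} for a totally disconnected, locally compact group $G$ is a connected, locally finite graph on which $G$ acts vertex-transitively with compact, open stabilizers. Willis' scale $s(g)$ equals 1 exactly when $g$ normalizes a compact, open subgroup \cite{Willis}. The group is \emph{uniscalar} if this holds for all $g$. The next result extends the arc-transitive case of \cite[Corollary 6.3]{ALM}.

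\begin{corollary}
Let $\Gamma$ be a Cayley--Abels graph of degree $d\geq3$ for a group $G$ that has no compact, open, normal subgroup. Suppose that $G$ is arc-transitive and $d$ is a non-projective prime, or that $G$ is 2-arc-transitive with non-projective local action. Then $\Gamma$ is a tree, and $s(g)>1$ for every $g$ that acts as a translation. In particular $G$ is not uniscalar.
\end{corollary}

\begin{proof}
The kernel of the action is compact and not open, so $G$ induces a closed, non-discrete group. By Theorems \ref{thm:2arc} and \ref{thm:prime} and Lemma~\ref{lem:lift}, $\Gamma$ is a tree and this group is flexible. Let $\alpha$ lie on the axis of a translation $g$. By flexibility, the orbits $(\alpha g^k)G_\alpha$ have unbounded size. If $g$ normalized a compact, open subgroup $W$, their sizes would be at most $|G_\alpha:G_\alpha\cap W|\cdot|\alpha W|$.
\end{proof}

\begin{thebibliography}{99}

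\bibitem{ALM} A.~S. \'Arnad\'ottir, W.~Lederle and R.~G. M\"oller. Trivalent vertex-transitive graphs with infinite vertex-stabilizers. arXiv:2101.04064, whose numbering we use. Published under a different title in \emph{Electron. J. Combin.}, 29(4):P4.35, 2022.

\bibitem{BM} M.~Burger and S.~Mozes. Groups acting on trees: from local to global structure. \emph{Publ. Math. IH\'ES}, 92:113--150, 2000.

\bibitem{DL} R.~Diestel and I.~Leader. A conjecture concerning a limit of non-Cayley graphs. \emph{J. Algebraic Combin.}, 14:17--25, 2001.

\bibitem{DM} J.~D. Dixon and B.~Mortimer. \emph{Permutation Groups}. Springer, 1996.

\bibitem{GLS} D.~Gorenstein, R.~Lyons and R.~Solomon. \emph{The Classification of the Finite Simple Groups, Number 3}. Amer. Math. Soc., 1998.

\bibitem{Kleidman} P.~B. Kleidman. The maximal subgroups of the Chevalley groups $G_2(q)$ with $q$ odd, the Ree groups ${}^2G_2(q)$, and their automorphism groups. \emph{J. Algebra}, 117:30--71, 1988.

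\bibitem{LPS} W.~F. Lunnon, P.~A.~B. Pleasants and N.~M. Stephens. Arithmetic properties of Bell numbers to a composite modulus I. \emph{Acta Arith.}, 35:1--16, 1979.

\bibitem{MNW} P.~L. Montgomery, S.~Nahm and S.~S. Wagstaff, Jr. The period of the Bell numbers modulo a prime. \emph{Math. Comp.}, 79:1793--1800, 2010.

\bibitem{RZ} L.~Ribes and P.~Zalesskii. \emph{Profinite Groups}. Second edition, Springer, 2010.

\bibitem{Serre} J.-P. Serre. \emph{Trees}. Springer, 1980.

\bibitem{Tornier} S.~Tornier. Groups acting on trees with prescribed local action. arXiv:2002.09876.

\bibitem{Trofimov} V.~I. Trofimov. Vertex stabilizers of graphs and tracks, I. \emph{European J. Combin.}, 28:613--640, 2007.

\bibitem{TW} V.~I. Trofimov and R.~M. Weiss. Graphs with a locally linear group of automorphisms. \emph{Math. Proc. Cambridge Philos. Soc.}, 118:191--206, 1995.

\bibitem{Tutte47} W.~T. Tutte. A family of cubical graphs. \emph{Proc. Cambridge Philos. Soc.}, 43:459--474, 1947.

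\bibitem{Tutte59} W.~T. Tutte. On the symmetry of cubic graphs. \emph{Canad. J. Math.}, 11:621--624, 1959.

\bibitem{Ward} H.~N. Ward. On Ree's series of simple groups. \emph{Trans. Amer. Math. Soc.}, 121:62--89, 1966.

\bibitem{Weiss} R.~Weiss. An application of $p$-factorization methods to symmetric graphs. \emph{Math. Proc. Cambridge Philos. Soc.}, 85:43--48, 1979.

\bibitem{Willis} G.~A. Willis. Further properties of the scale function on a totally disconnected group. \emph{J. Algebra}, 237:142--164, 2001.

\end{thebibliography}

\end{document}
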